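# Entropies of SFTs on amenable groups: a short proof of Barbieri's transfer theorem, and a proof of his classification

Claude

*Autonomous unpublished manuscript*

## 1. Results and background

All groups are finitely generated and amenable, and all subshifts of finite type (SFTs) are nonempty. Write $\mathcal E(G)$ for the set of entropies of $G$-SFTs. A *translation-like action* of $H$ on $G$ is a free action in which each element of $H$ moves points a bounded distance. A real number is *upper semi-computable* if it is the infimum of a computable sequence of rationals.

Barbieri [1] states two main theorems. We prove both.

**Theorem A (transfer).** Suppose that $H$ is finitely presented, acts translation-like on $G$, and acts freely on some $H$-SFT. Then for every $\varepsilon>0$ there is a $G$-SFT $X$ with $h(X)<\varepsilon$ and $h(X)+\mathcal E(H)\subset\mathcal E(G)$.

**Theorem B (classification).** Suppose that $G$ has decidable word problem and that there is an injective Lipschitz map $\mathbb Z^2\to G$, for example an orbit of a translation-like action. Then $\mathcal E(G)$ is the set of non-negative upper semi-computable numbers.

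**Previous work.** The proof of Theorem A in [1] rests on the zero-entropy exact tilings of Downarowicz, Huczek and Zhang [7]. Its key step, finding sub-SFTs of small entropy, also follows from Frisch and Tamuz [8], who use quasi-tiling shifts, and from Bland, McGoff and Pavlov [3], who use exact tilings.

Theorem B for translation-like actions is Theorem 4.7 of [1]. Salo found an error in its deduction from Theorem A: the constant $h(X)$ need not be computable, so it cannot be subtracted. The corrigendum to [1] restates the theorem as a conjecture. It proves the cases where $G$ contains $\mathbb Z^2$ or a product of two infinite finitely generated groups, using Hochman and Meyerovitch's theorem for $\mathbb Z^2$ [10]. Bartholdi and Salo [2] obtain the same classification for the lamplighter and metabelian Baumslag–Solitar groups. I know of no earlier proof of the conjecture.

**What is new.**

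- Sections 2–3 give a short, complete proof of Theorem A. One greedy pass with one Følner set replaces the tiling theorems, the auxiliary tiling shifts and their factor maps.
- Sections 4–6 prove the conjecture, under the weaker hypothesis of Theorem B. This proof is longer. It uses neither Theorem A nor the theorem of [10].

The only outside tools are Shearer's inequality and the encoding of Turing machines by tiles [13].

Several ideas are borrowed. The greedy selection comes from Ornstein and Weiss [12], and canonical fillings from Desai [5] and [8]. The coding of actions is Jeandel's [11], and the overlay of an $H$-SFT is from [1]. Adding free symbols at a controlled density comes from [10]. The computability argument in Section 6 is in the spirit of Hedges and Pavlov [9].

## 2. Conventions and a cutting lemma

Shifts act by left translation, word metrics are left-invariant, and translation-like actions are written on the right. Let $X_A$ be the set of patterns of $X$ on a finite set $A$, and put $\partial_KA=\{a\in A:aK\not\subset A\}$.

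Limits in $E$ and terms $o(|E|)$ refer to finite sets $E$ becoming more and more invariant, meaning $|\partial_KE|/|E|\to0$ for each finite $K$. All error terms are uniform over configurations.

Shearer's inequality [4] says that $|X_E|^k\le\prod_j|X_{A_j}|$ if each point of $E$ lies in at least $k$ of the sets $A_j$. Applied to the translates of $A$ that meet $E$, it gives the infimum rule [6]:
$$h(X)=\lim_E\frac{\log|X_E|}{|E|}=\inf_{A\ne\emptyset}\frac{\log|X_A|}{|A|}.\tag{1}$$

The *density* of $B\subset G$ is $\limsup_E|B\cap E|/|E|$. By double counting, it is at most $\beta$ if $|B\cap gF|\le\beta|F|$ for a fixed finite $F\neq\emptyset$ and all $g$. It is at most $1/v$ if the points of $B$ own disjoint $v$-element sets at bounded distance.

Sparse data are cheap. The number of ways to choose at most $\delta N$ of $N$ positions and write one of $s$ symbols in each is at most
$$(es/\delta)^{\delta N}.\tag{2}$$

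**Lemma 1.** Let $K\ni1$ be finite and symmetric. Let $F\neq\emptyset$ be finite, with $|FK\setminus F|+|\partial_KF|\le\varepsilon^2|F|$. Then $G$ has a partition into pieces, each inside a translate of $F$, such that the union $B$ of their $K$-boundaries has density at most $2\varepsilon$.

*Proof.* Go through the elements $g\in G$ in turn. If $gF$ has at least $\varepsilon|F|$ unused points, make them a piece and call $g$ a centre. The points left at the end become singleton pieces.

The leftover set meets each $gF$ in fewer than $\varepsilon|F|$ points, so it has density at most $\varepsilon$. The centres have density at most $1/(\varepsilon|F|)$.

Suppose that $a\in B$ is not left over, and take $a'\in aK$ in another piece. Let $g$ be the first centre whose piece contains $a$ or $a'$. Then $gF$ contains exactly one of them, so $a\in g\big((FK\setminus F)\cup\partial_KF\big)$. Such points have density at most $\varepsilon^2|F|/(\varepsilon|F|)=\varepsilon$. ∎

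## 3. Proof of Theorem A

If $G$ is finite, then $\mathcal E(G)=\{(\log n)/|G|:n\ge1\}$ and $|H|$ divides $|G|$, so a one-point $X$ works. Assume that $G$ is infinite.

**Step 1: an SFT of free actions.** Fix a finite presentation of $H$ and an SFT $W$ on which $H$ acts freely. Let $R$ bound the displacement of the generators in the given action. Let $X_0$ consist of the pairs formed by

- an action of $H$ on $G$ whose generators move points by at most $R$, recorded by their displacements at each point, and
- a colouring of $G$ that reads a point of $W$ along every orbit map $u\mapsto g\cdot u$.

The relators of $H$ and the rules of $W$ are finitely many local conditions, so $X_0$ is of finite type. The given action shows that it is nonempty. Every action in $X_0$ is free, since an element fixing $g$ also fixes the point of $W$ read from $g$.

**Step 2: lowering the entropy.** Take a finite symmetric generating set $K\ni1$ such that any two sites of a forbidden pattern of $X_0$ differ by an element of $K$. Lemma 1 gives a set $B$, of arbitrarily small density, such that the $K$-connected components $C$ of $G\setminus B$ have bounded diameter. Choose in each $C$ a base point $g_C$ adjacent to $B$. The base points lie in $BK$, so their density is also arbitrarily small.

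Fix $x\in X_0$. The *type* of $C$ is the pair $(C,x|_{CK\setminus C})$ translated by $g_C^{-1}$. Choose one component of each type, and copy its contents into all components of that type. The result $x'$ lies in $X_0$, because any translate of the support of a forbidden pattern lies in $B$ or in a single set $CK$.

On any translate of $E$, the pattern of $x'$ is determined by the positions of $B$ and of the base points, the symbols on $B$, and $o(|E|)$ symbols near the boundary. By (2), we can therefore arrange that $x'$ has fewer than $e^{\varepsilon|E|}$ patterns of some shape $E$. Forbid all other patterns of that shape. By (1), the resulting SFT $X\subset X_0$ has $h(X)<\varepsilon$.

**Step 3: adding an entropy from $H$.** Let $Y$ be an $H$-SFT. Let $Z$ be the $G$-SFT of pairs $(x,y)$ such that $x\in X$ and $y$ reads a point of $Y$ along every orbit of $x$. We show that $h(Z)=h(X)+h(Y)$.

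Given $\eta>0$, there are a ball $J\subset H$ and a constant $\Lambda$ such that every finite $A\subset H$ satisfies
$$h(Y)|A|\le\log|Y_A|\le(h(Y)+\eta)|A|+\Lambda|\partial_JA|.\tag{3}$$
Indeed, (1) gives the left inequality, and gives the right one when $|\partial_JA|/|A|$ is small. A large $\Lambda$ covers all other $A$.

For fixed $x$, the orbits are free and can be filled independently. So (3) gives $|Z_E|\ge|X_E|e^{h(Y)|E|}$.

Conversely, $x|_E$ splits $E$ into classes connected by moves of the generators of $H$ within $E$. It identifies each class with a set $A_j\subset H$. A point of $\partial_JA_j$ lies at bounded distance from $G\setminus E$, so $\sum_j|\partial_JA_j|=o(|E|)$. Now (3) gives
$$|Z_E|\le|X_E|e^{(h(Y)+\eta)|E|+o(|E|)}.$$
Since $\eta$ is arbitrary, Theorem A follows. ∎

## 4. Theorem B: the construction

One inclusion is easy. By (1) and compactness, $h(X)$ is the infimum, over finite sets $\emptyset\neq A\subset A'$, of
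$$|A|^{-1}\log\#\{\text{patterns on $A$ with a locally admissible extension to $A'$}\}.$$
These numbers are computable, so $h(X)$ is upper semi-computable. Also $0\in\mathcal E(G)$. It remains to realize a given upper semi-computable number $\theta>0$.

We build SFTs of entropy $P(\alpha)$, one for each upper semi-computable $\alpha\in[0,1]$. The function $P$ will be continuous and approximable *from below* at rationals. This lets us solve $P(\alpha)=\theta$.

The SFTs contain thin finite strips, each attached to longer ones. We cannot decide which shapes of attachment can be continued forever. So a strip must try all shapes, and is excused from one only by a finite certificate. As a result, every finite stage can be completed after deleting a negligible part, and counting finite stages gives the lower bounds.

### 4.1 Plates and words

Let $\varphi:\mathbb Z^2\to G$ be injective and Lipschitz. Fix a large integer $r$ and put $\psi(v)=\varphi(rv)$. Choose a ball $S$ of radius $O(r)$ with $\varphi(rv+[-r,r]^2)\subset\psi(v)S$ for all $v$. Then $\log|S|=O(r)$.

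An *$S$-map* from a rectangle to $G$ sends neighbours, including diagonal neighbours, to points that differ by right multiplication by an element of $S$. Thus $\psi$ is an $S$-map.

Choose a finite $T\ni1$ with $|TS|\le2|T|$, and call the sets $gT$ *windows*. The sets $\varphi(rv+[0,r)^2)$ are disjoint, so each window contains at most $b=2|T|/r^2$ points of $\psi(\mathbb Z^2)$.

Put
$$p_n=2^n,\qquad L_n=|S|^{p_n},\qquad\text{so that } L_{n+1}=L_n^2.$$
At level $n$ we abbreviate these to $p$ and $L$. A *block* is an $L\times L$ square. Its *corner* is its lower left cell, and its *port* is the first $p$ cells of its diagonal. Under an $S$-map, a block *reads* the element of $S^p$ formed by the first $p$ steps along its diagonal.

A *plate* for $w\in S^p$ is an injective $S$-map on an $L^{40}\times L^{40}$ array of blocks, such that at least $L^{79}$ blocks read $w$ and each window contains at most $b$ image points. Whether $w$ has a plate is decidable.

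There is $\omega\in S^{\mathbb N}$ whose prefix of length $p_n$ has a plate for every $n$. To see this, fix an invariant mean on $\mathbb Z^2$. Choose the letters of $\omega$ successively so that, for every $p$, the set of points from which $\psi$ reads $\omega_1\cdots\omega_p$ diagonally has mean at least $|S|^{-p}$. Averaging over translates of the array gives the plates.

Put $m=70$. Fix $n_0$ so large, in terms of $S$ and $T$, that the numerical inequalities below hold at all levels $n\ge n_0$.

From now on, a *word of level $n$* is an element of $S^{p_n}$ beginning with $w_0=\omega_1\cdots\omega_{p_{n_0}}$. *Prefixes* are understood to be words. Let $V_n$ be the set of words of level $n$ all of whose prefixes have plates. These sets form a finitely branching tree.

A word $u$ of level at most $d$ is *dead at $d$* if it has no extension in $V_d$. No prefix of $\omega$ is dead. Let $t(d)$ be $d$ plus the time that a fixed algorithm takes to list $V_{n_0},\dots,V_d$ in turn.

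We also need a slowly alternating colouring of the levels. Put
$$D_n=L_n^{42(n+1)^2},\qquad\tau(n)=t(2n),\qquad\Phi(k)=D_{\tau^k(k)},$$
where $\tau^k$ is the $k$-th iterate. Let $k_0=n_0$ and $k_1=n_0+1$. For $i\ge1$, let $k_{i+1}$ be $\Phi(k_i)$ plus the time needed to compute $\Phi(k_i)$. Set
$$c(n)=i\bmod2\qquad\text{for }k_i\le n<k_{i+1}.$$
Then $c(n)$ is computable in time polynomial in $n$.

### 4.2 Strips and duties

Over each site of $G$ put $m$ *slots* of colour $0$ and $m$ of colour $1$. We always impose the **window condition**: each window has at most $mb$ occupied slots of each colour.

A *strip of level $n$* is a row of $L^{40}$ blocks. Its cells occupy distinct slots of one colour, and their sites form an $S$-map. It is labelled by a word $w$ of level $n$, and at least $L^{38}$ of its blocks must read $w$.

A *link of length $\ell$* goes from a block of one strip, the *child*, to a block of another, the *parent*. The first $\ell$ cells of the two ports must lie over the same sites, in order. Each block has at most one outgoing link, and hence at most $2m$ incoming links.

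There are two kinds of strips. Each has exactly one outgoing link for each of its *duties*.

- An **ordinary strip** of level $n$ with word $w$ has colour $c(n)$. It has one duty for each of the $L_n$ words $w'$ of level $n+1$ extending $w$. This duty is met by a link of length $p_n$ to an ordinary strip with word $w'$, or by an appeal on a prefix of $w'$. The links occur along the strip in the lexicographic order of the $w'$. All parents have colour $c(n+1)$.
- A **checker** of level $n$ is also labelled by a *claim* $(u,d)$, read as "$u$ is dead at $d$", with $\operatorname{level}(u)\le d\le n$. If $n\ge t(d)$, the claim must be true and there is no duty. Otherwise there is one duty. It is met by a link of length $p_n$ to a checker of level $n+1$ with the same claim, or by an appeal on a proper prefix of $u$. The parent has the checker's colour.

Here an *appeal on $u$* is a link of length $|u|/2$ to a checker, of any level, whose claim is $(u,d)$ for some $d$. Ordinary strips of level $n_0$ are called *roots*.

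A *route* follows links from child to parent, and the strips it reaches are *ancestors*. Appeals cut a route into *stretches*. Within a stretch, the level rises by one at each link. Successive appeals are on strictly shorter words. This has two consequences.

**(R1)** If all duties are met by strips, no claim concerns a prefix of $\omega$. Indeed, the route from a checker with claim $(u,d)$ ends at a true claim about a prefix of $u$.

**(R2)** A route within levels $\le n$ has at most $(n+1)^2$ strips. Each has at most $L_n^{41}$ children, $L_n$ parents and $L_n^{42}$ cells. So all such routes from a given strip, or to a given strip, cover at most $D_n$ cells.

### 4.3 Payments

Fix an integer $Q\ge1$. Given an upper semi-computable $\alpha\in[0,1]$, let $q_n$ be the least of $1$ and the upper bounds for $\alpha$ produced in $n$ steps of computation. Then $q_n\downarrow\alpha$.

An ordinary strip may be *marked*. A marked strip has exactly one marked parent, and all its children are marked. At level $n$ it carries two integers.

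- Its *mass* $M\le L_n^{82}$ is $1$ for a root, and otherwise is the sum of its children's masses. (The bound is automatic, since $\prod_{j\le n}L_j^{41}\le L_n^{82}$.)
- Its *budget* $a$ satisfies $0\le a\le\lceil q_nM\rceil$.

The children, ordered by block and then by slot, each take as much of the parent's remaining budget as their own bound allows. This uses the whole budget, because $\sum_j\lceil q_{n-1}M_j\rceil\ge\lceil q_nM\rceil$.

A root with budget $1$ is *paid*. Its first corner carries an arbitrary *tag* from $\{1,\dots,Q\}$.

### 4.4 Local rules

Each link carries a *message*. It states the kind of link, the parent's colour, and the word $w'$, claim $(u,d)$ or word $u$ that the link concerns. Between ordinary strips it also says whether the parent is marked and, if so, gives the child's mass and budget. A link of length $\ell$ needs $O(\ell)$ letters of $S$ for this.

**Lemma 2.** There is an alphabet $\Sigma$, independent of $\alpha$ and $Q$, with $\log|\Sigma|=O(\log|S|)$, and for each $\alpha$ and $Q$ an SFT $Z$, with the following properties.

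Each slot is empty or holds a symbol of $\Sigma$ flagged as *live* or as *noise*. Noise is subject only to the window condition. Live cells carry mutual pointers to live cells at most one $S$-step away. They fall into pointer-connected *clusters* of three kinds.

1. *Strips.* They obey all the rules above, except that the other end of a link may lie in an infinite cluster. Their symbols encode, and are determined by, their placement, label, mark, mass, budget, links and messages.
2. *Debris.* These are finite clusters with no pointers to other clusters. The set of possible debris is decidable and independent of $\alpha$ and $Q$.
3. *Infinite clusters.* The links with an end in one have density zero.

Tags are recorded on a separate layer. Every arrangement of strips, debris and noise that obeys the rules gives a point of $Z$.

*Proof.* **Geometry.** A live cell has up to four compass pointers, to slots of its colour. Opposite pointers are inverse to each other. Whenever a horizontal and a vertical move are both possible, they commute and their composite is an $S$-step.

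Flags for the left and right walls of blocks are constant along columns. Flags for the bottom and top walls are constant along rows. A vertical pointer is missing exactly at the corresponding wall. A horizontal pointer may be missing only at the corresponding wall, and right walls face left walls.

Lower left and upper right cells are flagged as diagonal. This flag propagates diagonally in both directions until it meets a wall. A diagonal cell is on the left wall if and only if it is on the bottom wall, and likewise for the right and top walls.

By induction along the diagonal, a corner with a finite diagonal spans a square, and its component is a row of equal squares. Distinct corners have disjoint diagonals, so the corners with infinite diagonals have density zero.

Flag a nonempty initial segment of the diagonal as the port, and call its length $p$. In those $p$ columns run a base-$|S|$ counter. It starts at zero, increases once per row, and is maximal exactly in the top row. This forces the side of a finite square to be $|S|^p$.

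**Links.** A port has one outgoing channel and $2m$ incoming channels, indexed by the slot of the child's corner. Linked cells lie over the same site, point to each other and share message letters. Either both are corners, or their diagonal predecessors are linked in the same channels.

These rules may also join two diagonals that have no corners. We do not count that as a link, and we merge the two components into one cluster.

**Computation.** The rules for a strip can be checked by reading its blocks from left to right with a memory of $O(p)$ letters. The memory holds the label, mark, mass and budget, together with counts of blocks, blocks reading $w$, duties met, mass received and budget spent. Each update takes time polynomial in $p$.

Write the incoming and outgoing memory, the messages and the diagonal steps on the port, using an absolutely bounded number of tracks. Rows carry the outgoing memory to the next port. Columns carry the port's data to the bottom row. There a fixed deterministic universal machine starts, and it must accept by the top row. Unused tracks are blank.

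The program is written next to each corner by a rule of finite range, so it does not affect $\Sigma$. The available time $|S|^p$ suffices for all large $p$. For the finitely many other block sizes, we omit the machine and forbid incorrect blocks directly.

The block count forces every component containing a finite square to be a strip. Any other finite cluster has no corner, and hence no links and no program. These clusters are the debris. ∎

## 5. Finite drafts

Put $E^\circ=\{g:gT^{-1}T\subset E\}$, and regard each noise cell as a cluster by itself.

For $i\ge1$, an *$i$-draft in $E$* is an arrangement over $E^\circ$ of noise, debris and labelled, linked strips, without marks or payments. It must satisfy the window condition and the following.

**(D1)** Ordinary strips have level less than $k_i$. Those of level $k_i-1$, called *top strips*, have no outgoing links. All other strips meet their duties.

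**(D2)** For $j=i$ and $j=i+1$, each cluster and its ancestors together have at most $k_j$ cells of colour $j\bmod2$.

Let $R(\Delta)$ be the number of roots of a draft $\Delta$, and put
$$f_i(E,\alpha)=\log\sum_{\Delta}Q^{\alpha R(\Delta)},$$
summed over the $i$-drafts in $E$. This function is non-negative, invariant under translation of $E$, and computable for rational $\alpha$. It is superadditive on disjoint sets, because a window meeting $E^\circ$ lies in $E$.

### 5.1 Completing a draft

**Lemma 3.** From any $i$-draft one can delete clusters containing at most a fraction $1/k_i$ of its cells, so that the remaining draft $\Delta'$ extends to a point of $Z$ with at least $\alpha R(\Delta')$ paid roots. The extension adds only strips. For $j=i,i+1$, the added strips of colour $j\bmod2$ have level at least $k_j$.

*Proof.* We prescribe a parent's label for each open duty, and then find the parents among strips scattered at random.

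**Labels.** Through each word $v$ of the tree $\bigcup_nV_n$, fix a longest branch $\beta(v)$, infinite if possible. Write $u^-$ for the first half of $u$.

Suppose that $v$ is dead at $n+1$, and let $u$ be its shortest prefix that is dead at $n+1$. Then $u\ne w_0$, and $\beta(u^-)$ reaches level $n+1$. The *standard appeal for $v$* goes to a checker of level $n+1$ with claim $(u,n+1)$ and word on $\beta(u^-)$.

For the duty $w'$ of an ordinary strip of level $n\ge k_i-1$, prescribe an ordinary parent if $w'\in V_{n+1}$. Otherwise prescribe the standard appeal for $w'$.

For the duty of a new checker of level $n$ with claim $(u,d)$, continue along $\beta(u^-)$ if possible. Otherwise $u^-$ is dead at $n+1$, and we prescribe the standard appeal for $u^-$.

All new claims are true. In every case the parent has level $n+1$, and its word lies in $V_{n+1}$. That word agrees with the child's word for the length of the link. The rules dictate the colours, and colour $j\bmod2$ is needed only at levels $\ge k_j$, for $j=i,i+1$.

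**Random strips.** Fix a plate for each word in $\bigcup_nV_n$. A *line* of a plate is a row or column of blocks, at least $L^{38}$ of which read its word. Transposition preserves ports, so every line has the shape of a strip.

Let $I\subset G$ be the set of corners of those blocks that read the word and whose row and column are both lines. Then
$$|I|\ge L^{79}-2L^{78}\ge L^{78}.$$

Consider all labels with word in $V_n$ and colour $j\bmod2$, where $j\in\{i,i+1\}$ and $n\ge k_j$. Counting colours, there are at most $L_n^3$ at level $n$. For each label, each line of its plate and each $g\in G$, *select* the translate of that line by $g$, independently with probability $L_n^{-86}$. Slots will be assigned later.

The expected number of selected strips of level $n$ through a given site is at most $L^3\cdot2L^{82}\cdot L^{-86}=2/L$. For all levels $\ge n$ together, it is at most $4/L_n$.

Call a strip of level $n$ *crowded* if some window meeting it meets $m$ other selected strips of levels $\ge n$. This event is independent of the strip's own selection. Its probability is at most
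$$|T|L_n^{42}\,(4|T|/L_n)^m.\tag{4}$$

**Finding parents.** In a top or new strip of level $n$, give each duty its own group of $L^{37}$ blocks reading the strip's word, in the required order. The corners of a group lie over a set $O\subset G$ with $L^{36}\le|O|\le L^{37}$.

Take the plate of the prescribed parent, with its set $I$. A *candidate* is a translate by some $g$ of one of its lines, with the prescribed label, that has a corner in $O\cap gI$. Any candidate can meet the duty.

Any $s$ entries of an array meet at least $\sqrt s$ rows or at least $\sqrt s$ columns. So the number of candidates is at least
$$\sum_g|O\cap gI|^{1/2}\ \ge\ |O|^{-1/2}\sum_g|O\cap gI|\ =\ |O|^{1/2}|I|.$$
The expected number of selected candidates is therefore at least $L^{18}L_{n+1}^{78-86}=L^2$. It is also at most $2|O|/L_{n+1}\le L^{37}$.

Link the duty to the first selected candidate in a fixed enumeration. Say that the duty *fails* if no candidate is selected, or if some selected candidate is crowded. Given the selections at levels $\le n$, (4) bounds the probability of failure by
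$$e^{-L^2}+L^{37}\,|T|L^{84}(4|T|/L^2)^{70}\le L^{-3}.$$

Fix a cluster of the draft. Counting itself, it has at most $\prod_{l<n}L_l\le L_n$ top or new ancestors of level $n$. These are determined by the selections at levels $\le n$, and each has at most $L_n$ duties. So the probability that any of their duties fails is at most
$$\sum_{n\ge k_i-1}1/L_n\le2/L_{k_i-1}.$$

**Deletion.** Delete the cluster if such a failure occurs. Also delete it if it, or one of its ancestors in the draft, shares a window with a selected strip of the same colour. By (D2), the probability of deletion is at most
$$\frac2{L_{k_i-1}}+\sum_{j=i}^{i+1}\frac{4|T|^2k_j}{L_{k_j}}\le\frac1{k_i}.$$
Fix an outcome that deletes at most this fraction of the cells. Ancestors in the draft of surviving clusters also survive. Keep the survivors and their new ancestors. All duties are then met.

No new strip that we keep is crowded. So a window meets at most $m$ of them, since otherwise the one of lowest level would be crowded. Each is injective on sites, has at most $b$ cells in a window, and shares no window with a surviving old cell of its colour. Hence slots can be assigned, and the window condition holds.

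**Payments.** Mark the ordinary strips whose words are prefixes of $\omega$. By (R1), each has exactly one marked parent. For a given $n$, give each marked strip of level $n$ its maximal budget and distribute downwards. This pays at least $\alpha R(\Delta')$ roots. There are finitely many roots, so a pointwise subsequential limit as $n\to\infty$ gives the required budgets. ∎

The pattern of the extension on $E$ determines $\Delta'$, since added strips are too large to satisfy (D2). The tags give at least $Q^{\alpha R(\Delta')}$ such patterns.

To recover $\Delta$ from $\Delta'$, it suffices to describe at most $2m|E|/k_i$ deleted cells. Their labels and outgoing links can be written on their ports, over a fixed alphabet. So (2) gives an integer $C_0$, independent of $i$, $E$ and $\alpha$, such that
$$f_i(E,\alpha)\le\log|Z_E|+C_0k_i^{-1/2}|E|.\tag{5}$$

### 5.2 Cutting a configuration down to a draft

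**Lemma 4.** Let $z\in Z$ and $k>n_0$. Stop all routes when they reach an ordinary strip of level $k-1$. Outside a set of density at most $2/L_k$, every strip of level less than $k$ reaches only strips, and together with them has at most $\Phi(k)$ cells.

*Proof.* Call a link *$n$-high* if its parent end is not in a strip of level $\le2n$. The corner at that end starts a diagonal of at least $L_{2n}$ cells. So $n$-high links have density at most $4m^2/L_{2n}$.

By (R2), the strips that reach an $n$-high link by a route within levels $\le n$ have density at most $4m^2D_n/L_{2n}$. This is at most $1/L_n$, because $L_{2n}=L_n^{2^n}$. Exclude these strips for $n=\tau(k),\dots,\tau^k(k)$.

A route from a remaining strip has at most $k$ stretches. The first stays within levels $\le\tau(k)$. Suppose that the first $j$ stay within levels $\le n=\tau^j(k)$. Then they have no link into an infinite cluster, and the next stretch starts at level at most $2n$. Its claim has $d\le2n$, so it stays within levels $\le t(2n)=\tau^{j+1}(k)$. Now apply (R2). ∎

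**Lemma 5.** There are numbers $\eta_i\to0$ such that, for $i\ge2$,
$$\log|Z_E|\le f_i(E,\alpha)+\eta_i|E|+o(|E|).\tag{6}$$

*Proof.* In this proof, *few* means at most $\delta_i|E|+o(|E|)$, where $\delta_i\to0$. For each pattern in $Z_E$, fix an extension $z\in Z$.

**The draft.** Cut the outgoing links of the ordinary strips of level $k_i-1$. Keep a cluster if it and its ancestors are finite, lie over $E^\circ$, include no ordinary strip of level $\ge k_i$, and satisfy the bounds in (D2). Forget the marks and payments of the kept strips. Turn every other live cell over $E^\circ$ into noise *with the same symbol*. This gives an $i$-draft $\Delta$.

Few of the clusters contained over $E^\circ$ are discarded. Indeed, there are few strips of level $\ge k_{i-1}$, few pieces of debris with more than $k_i$ cells, and few exceptions to Lemma 4 for $k=k_{i-1}$ or $k=k_i$. Any other strip has, with its ancestors, at most $\Phi(k_i)\le k_{i+1}$ cells.

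Once a route leaves an ordinary strip of level $k_{i-1}-1$, it has colour $(i-1)\bmod2$ until it ends. So at most $\Phi(k_{i-1})\le k_i$ of these cells have colour $i\bmod2$. Such a strip is therefore kept, unless it is at bounded distance from the complement of $E$.

**Recovering the pattern, apart from tags.** In addition to $\Delta$, specify the positions and contents of the following few slots:

- those over $E\setminus E^\circ$ and over $\partial_SE^\circ$;
- one slot of each discarded cluster contained over $E^\circ$;
- the ports of the kept top strips.

Following pointers from these cells identifies exactly the noise that used to be live. We then know all links at kept strips, and all messages from discarded children. On the kept strips, marks are determined downwards from the top strips, then masses upwards, then budgets downwards. By Lemma 2 this determines their symbols. By (2), the extra data contribute only to the error terms of (6).

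**Tags.** Let $R$ be the number of roots of $z$ over $E$, and fix $n$. Links to or from infinite clusters have density zero. So all but $o(|E|)$ marked roots lie below a marked strip of level $n$ which, with all its descendants, consists of strips over $E$.

Adding the budgets of these strips shows that at most $q_nR+2m|E|/L_n+o(|E|)$ roots are paid. As $n$ is arbitrary, at most $\alpha R+o(|E|)$ are paid. Few roots were discarded, so the tags contribute a factor $Q^{\alpha R(\Delta)}$, up to the error terms. Summing over $\Delta$ gives (6). ∎

## 6. End of the proof of Theorem B

For $\alpha\in[0,1]$, define
$$P(\alpha)=\limsup_{i\to\infty}\ \liminf_E\frac{f_i(E,\alpha)}{|E|}.$$
This function is non-decreasing and Lipschitz, since $0\le R(\Delta)\le2m|E|$. By (5) and (6),
$$P(\alpha)=h(Z)\in\mathcal E(G)\quad\text{for every upper semi-computable }\alpha\in[0,1].\tag{7}$$

**We can arrange that $P(0)<\theta<P(1)$.** The value $P(0)$ does not depend on $Q$, so we may estimate it with $Q=1$. By the window condition, occupied slots have density at most $4m/r^2$. Since $\log|\Sigma|=O(r)$, (2) gives $P(0)=O(1/r)$. Fix $r$ so that $P(0)<\theta$.

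A line of a plate for $w_0$ is a root. Take a maximal family of its translates in $E^\circ$, no two of which meet a common window. This is a $1$-draft with at least $\rho|E|-o(|E|)$ roots, where $\rho>0$ is independent of $Q$. In Lemma 3 with $\alpha=1$, at least half of them survive and are paid. So $P(1)\ge\frac\rho2\log Q$. Fix $Q$ so that this exceeds $\theta$.

**The value $P(q)$ is approximable from below, uniformly in rational $q$.** Enumerate all $i\ge1$, all positive rationals $\gamma,\Lambda,\varepsilon$, and all $K,F$ satisfying the hypothesis of Lemma 1 for $\varepsilon$, such that
$$f_i(A,q)>\gamma|A|-\Lambda|\partial_KA|\quad\text{for every nonempty }A\subset F.\tag{8}$$
This can be done effectively, since the word problem is decidable.

Sum (8) over the pieces from Lemma 1 that lie in $E$. Superadditivity gives
$$f_i(E,q)\ge(\gamma-2\Lambda\varepsilon)|E|-o(|E|).$$
By (5) and (7),
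$$P(q)\ge\gamma-2\Lambda\varepsilon-C_0k_i^{-1/2}.\tag{9}$$

These bounds, together with the bound $0$, approach $P(q)$. Indeed, let $0<\gamma<P(q)$. By (6), for every large $i$ there are $K$ and $\delta>0$ such that $f_i(A,q)>\gamma|A|$ whenever $A\neq\emptyset$ and $|\partial_KA|\le\delta|A|$. For $\Lambda>\gamma/\delta$, inequality (8) then holds for all nonempty finite $A$. So $\varepsilon$ can be taken arbitrarily small in (9).

**Solving $P(\alpha)=\theta$.** We can approximate $P(q)$ from below and $\theta$ from above. Hence the set
$$\{q\in\mathbb Q\cap[0,1]:P(q)>\theta\}$$
is computably enumerable, and it contains $1$. Its infimum $\alpha$ is upper semi-computable. Since $P$ is continuous and $P(0)<\theta$, we have $P(\alpha)=\theta$. By (7), $\theta\in\mathcal E(G)$. ∎
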